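\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{res}[thm]{Result}

\begin{document}

\title{Near-Universal Cycles for Subsets from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$-{\it Ucycle packing} is a cyclic sequence over $[n]$ whose blocks
of $k$ consecutive terms form distinct $k$-subsets. Curtis, Hines, Hurlbert
and Moyer showed that, for each fixed $k$, there are packings of length
$(1-o(1))\binom nk$. We give a one-page proof whose only outside ingredient
is Euler's theorem on directed graphs. It yields length at least
$\bigl(1-\frac{k-1}{n-1}\bigr)\binom nk$ for all $n>k\ge1$.
\end{abstract}

\section{Introduction}\label{Intro}

Let $S$ be a cyclic sequence over $[n]=\{1,\dots,n\}$, and call a block of
$k$ consecutive terms a {\it window}. Then $S$ is an $(n,k)$-{\it Ucycle
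packing} if each window has $k$ distinct terms and no two windows form the
same set. It is a {\it universal cycle}, or {\it Ucycle}, if in addition
every $k$-subset of $[n]$ occurs. For example,
$$S=1235\ 7124\ 6713\ 5672\ 4561\ 3457\ 2346$$
is a $(7,3)$-Ucycle packing that contains $28$ of the $35$ triples.

A Ucycle can exist only if $k$ divides $\binom{n-1}{k-1}$. Chung, Diaconis
and Graham \cite{CDG} conjectured that this condition suffices when $n$ is
large in terms of $k$. After work of Jackson \cite{Jac} and Hurlbert
\cite{Hur} on small $k$, the conjecture was proved by Glock, Joos, K\"uhn
and Osthus \cite{GJKO}, using random walks and the existence theorem for
hypergraph $F$-designs.

Before that, Curtis, Hines, Hurlbert and Moyer had obtained an approximate
version. For fixed $k$, they call a family of packings, one for each $n$, a
{\it near-Ucycle} if the lengths are $(1-o(1))\binom nk$ as $n\to\infty$.

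\begin{res}[\cite{CHHM}]\label{Old}
Near-Ucycles exist for every $k$.
\end{res}

Their proof sorts the subsets into forms, classes and patterns, and counts
these with an extension of Schur's asymptotic formula. It then finds a large
component in an auxiliary graph of classes, and converts that component into
a packing by two results of \cite{Hur}. D\k{e}bski and Lonc \cite{DL}
developed the method further, reaching length
$\binom nk-O(n^{\lfloor k/2\rfloor})$ for fixed $k$, and $(1-o(1))\binom nk$
for $k=o(n)$. For the corresponding covering problem with $k$ fixed, there is
a construction of Lonc, Traczyk and Truszczy\'nski \cite{LTT} and a proof by
Blackburn \cite{Bla} based on the R\"odl nibble.\footnote{The account of
\cite{DL} is from memory and that of \cite{LTT} follows \cite{Bla}; their
full texts were not available for comparison. Nothing below depends on them.}

The aim of this note is a simpler proof of Result~\ref{Old}. The argument
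gives an explicit bound, which also covers the range $k=o(n)$.

\begin{thm}\label{Near}
For all $n>k\ge1$ there is an $(n,k)$-Ucycle packing of length at least
$$\left(1-\frac{k-1}{n-1}\right)\binom nk .$$
In particular, near-Ucycles exist for every $k$.
\end{thm}

We specify the windows in advance by one inequality. From it we read off
that they form different sets, that there are enough of them, and that they
fit into a single cycle.

\section{General Technique}\label{GenT}

As in \cite{Jac,Hur,CHHM}, we place $[n]$ on a circle and look at the gaps
between neighboring elements of a subset. We keep the subsets that have a
unique longest gap, and list each one clockwise, starting just after that gap.

Let $n>k\ge2$ and identify $[n]$ with $\mathbb Z_n$. The {\it steps} of a
word $x_1\dots x_k$ over $\mathbb Z_n$ are the integers
$d_1,\dots,d_{k-1}\in\{1,\dots,n\}$ with $d_i\equiv x_{i+1}-x_i\pmod n$.
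Call the word {\it admissible} if
\begin{equation}\label{Adm}
d_1+\dots+d_{k-1}+\max(d_1,\dots,d_{k-1})\ \le\ n-1 .
\end{equation}
For example, when $(n,k)=(7,3)$ the permitted steps are $(1,1)$, $(1,2)$,
$(2,1)$ and $(2,2)$. The admissible words are then the $28$ windows of the
sequence $S$ above.

\begin{lem}\label{Distinct}
An admissible word has $k$ distinct letters, and is determined by the set of
its letters.
\end{lem}

\begin{proof}
The steps sum to less than $n$, so $x_1,\dots,x_k$ are distinct and lie in
this order clockwise around the circle. They cut it into gaps of lengths
$d_1,\dots,d_{k-1}$ and $n-(d_1+\dots+d_{k-1})$. By \eqref{Adm} the last gap,
from $x_k$ to $x_1$, is strictly the longest. Hence the set determines $x_1$,
and reading clockwise from $x_1$ recovers the word.
\end{proof}

To join the words we use Euler's theorem (see \cite[Section 1.4]{West}).

\begin{res}\label{Euler}
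Suppose that a finite directed graph is connected when directions are
ignored, and that each vertex has equal indegree and outdegree. Then it has
an Eulerian circuit, that is, a closed directed walk using each edge exactly
once.
\end{res}

\section{Main Result}\label{Main}

\subsection{Counting Admissible Words}

\begin{lem}\label{Count}
There are at least $\frac nk\binom{n-2}{k-1}$ admissible words.
\end{lem}

\begin{proof}
There are $\binom{n-2}{k-1}$ ways to write $n-1=d_1+\dots+d_k$ as an ordered
sum of positive integers. Each has a largest term, so by symmetry $d_k$ is a
largest term (ties allowed) in at least a fraction $1/k$ of them. These sums
give distinct sequences $(d_1,\dots,d_{k-1})$ satisfying \eqref{Adm}. Each
such sequence gives $n$ admissible words, one for each choice of $x_1$.
\end{proof}

\subsection{Finding an Eulerian Circuit}

\begin{lem}\label{Cycle}
There is a cyclic sequence whose windows are exactly the admissible words,
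each occurring once.
\end{lem}

\begin{proof}
Regard each admissible word $x_1\dots x_k$ as an edge directed from
$x_1\dots x_{k-1}$ to $x_2\dots x_k$, and take the ends of these edges as
vertices. We check the two hypotheses of Result~\ref{Euler}.

Let $v_1\dots v_{k-1}$ be a vertex. For each $d\in\{1,\dots,n\}$, the words
$$(v_1-d)\,v_1\dots v_{k-1}\qquad\text{and}\qquad
v_1\dots v_{k-1}\,(v_{k-1}+d)$$
have the same steps up to order, so both or neither are admissible. Thus
indegree equals outdegree.

If $x_1\dots x_k$ is admissible then so is $x_2\dots x_k\,(x_k+1)$, because
trading the step $d_1$ for a step $1$ cannot increase the left side of
\eqref{Adm}. By repetition, the windows of
$$x_1,\ \dots,\ x_k,\ x_k+1,\ x_k+2,\ x_k+3,\ \dots$$
form a walk in the graph. Since we are counting upward modulo $n$, this walk
reaches the vertex $1\,2\dots(k-1)$. So every edge lies in the component of
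that vertex, and the graph is connected.

Now write down the first letter of each edge along an Eulerian circuit.
Consecutive edges overlap in $k-1$ letters, so the windows of the resulting
cyclic sequence are the edges of the circuit.
\end{proof}

\subsection{Proof of Theorem \ref{Near}}

For $k=1$, take $1\,2\dots n$. For $k\ge2$, the sequence of
Lemma~\ref{Cycle} is a Ucycle packing by Lemma~\ref{Distinct}. By
Lemma~\ref{Count} its length is at least
$$\frac nk\binom{n-2}{k-1}=\frac{n-k}{n-1}\binom nk
=\left(1-\frac{k-1}{n-1}\right)\binom nk ,$$
which is $(1-o(1))\binom nk$ for fixed $k$, and indeed for $k=o(n)$.\qed

\section{Remarks}\label{Remarks}

Several of the ideas above are inherited. Omitting one distinguished gap and
seeking an Eulerian circuit is the method of Jackson \cite{Jac} and Hurlbert
\cite{Hur}. Curtis et al.\ \cite{CHHM} omit the largest {\it unrepeated} gap,
and connect their classes by reducing the other gaps to $1$. A similar
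reduction is standard for bounded-weight de Bruijn sequences (see \cite{CJS},
where these are applied to other encodings of subsets). The shift from $n$ to
$n-1$ in Lemma~\ref{Count}, which turns a unique largest part into a possibly
tied one, underlies an identity for compositions noted by Jovovic \cite{OEIS}.

The simplification comes from two choices. First, we require the omitted gap
to exceed {\it all} the others. Unlike being unrepeated, this property always
survives the replacement of a step by $1$, and its frequency can be bounded
by symmetry alone. This removes the patterns, the classes, the class graph
and Schur's formula. Second, our graph is built on the words themselves
rather than on their differences, so its Eulerian circuit is already the
packing and no lifting lemma is needed. The price is an error term of
$O(n^{k-1})$ for fixed $k$, which is weaker than that of \cite{DL} when
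$k\ge3$.

The closing section of \cite{CHHM} raises the problem of constructing
efficient {\it Ucycle coverings}, in which every $k$-subset occurs at least
once. Our proof gives these too, for all $n>k\ge2$, if $n-1$ is replaced by
$n$ in \eqref{Adm}. Admissible words still have distinct letters, and every
$k$-subset now has an admissible listing, starting after any longest gap.
The proof of Lemma~\ref{Cycle} is unchanged. The permitted step sequences
correspond to the sums $n+1=d_1+\dots+d_k$ of positive integers in which
$d_k$ is strictly the largest term, and these make up at most a fraction
$1/k$ of all $\binom n{k-1}$ such sums. Hence there is a covering of length
at most
$$\frac nk\binom n{k-1}=\left(1+\frac{k-1}{n-k+1}\right)\binom nk .$$

Finally, both bounds are exact when $k=2$ and $n$ is even. Each symbol
belongs to $n-1$ pairs, and each of its occurrences lies in two windows. It
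therefore occurs at most $(n-2)/2$ times in a packing and at least $n/2$
times in a covering.

\begin{thebibliography}{99}

\bibitem{Bla}
S.~R. Blackburn, The existence of $k$-radius sequences,
{\it J. Combin. Theory Ser. A} {\bf 119} (2012), 212--217.

\bibitem{CJS}
C. Campbell, L. Janik-Jones and J. Sawada, Universal cycle constructions for
$k$-subsets and $k$-multisets, arXiv:2603.11954 (2026).

\bibitem{CDG}
F. Chung, P. Diaconis and R. Graham, Universal cycles for combinatorial
structures, {\it Discrete Math.} {\bf 110} (1992), 43--59.

\bibitem{CHHM}
D. Curtis, T. Hines, G. Hurlbert and T. Moyer, Near-universal cycles for
subsets exist, {\it SIAM J. Discrete Math.} {\bf 23} (2009), 1441--1449;
arXiv:0809.3725.

\bibitem{DL}
M. D\k{e}bski and Z. Lonc, Universal cycle packings and coverings for
$k$-subsets of an $n$-set, {\it Graphs Combin.} {\bf 32} (2016), 2323--2337.

\bibitem{GJKO}
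S. Glock, F. Joos, D. K\"uhn and D. Osthus, Euler tours in hypergraphs,
{\it Combinatorica} {\bf 40} (2020), 679--690.

\bibitem{Hur}
G. Hurlbert, On universal cycles for $k$-subsets of an $n$-set,
{\it SIAM J. Discrete Math.} {\bf 7} (1994), 598--604.

\bibitem{Jac}
B.~W. Jackson, Universal cycles of $k$-subsets and $k$-permutations,
{\it Discrete Math.} {\bf 117} (1993), 141--150.

\bibitem{OEIS}
V. Jovovic, comment on sequence A097979 (2005), {\it The On-Line Encyclopedia
of Integer Sequences}, \texttt{https://oeis.org/A097979}.

\bibitem{LTT}
Z. Lonc, T. Traczyk and M. Truszczy\'nski, Optimal $f$-graphs for the family
of all $k$-subsets of an $n$-set, in {\it Data Base File Organization (Warsaw,
1981)}, Academic Press, 1983, 247--270.

\bibitem{West}
D.~B. West, {\it Introduction to Graph Theory}, 2nd ed., Prentice Hall, 2001.

\end{thebibliography}

\end{document}
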